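\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}

\def\kk{{\mathbf k}}
\def\bA{{\mathbf A}}
\def\bP{{\mathbf P}}
\def\bD{{\mathbf D}}
\def\bt{{\mathbf t}}
\def\cO{{\mathcal O}}
\def\cD{{\mathcal D}}
\def\cW{{\mathcal W}}
\def\cZ{{\mathcal Z}}
\def\MM{{\mathfrak M}}
\def\WW{{\mathfrak W}}
\def\KK{{\mathfrak K}}
\def\UU{{\mathfrak U}}
\def\Zrel{{\mathfrak Z}^{\rm rel}}
\def\pd{{\rm pd}}

\title[Stable morphisms to expanded degenerations]
{Stable morphisms to expanded degenerations: a short proof of the existence theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
J.~Li proved that stable morphisms to the expanded degenerations of a family $W/C$, and
relative stable morphisms to a smooth pair $(Z,D)$, form proper Deligne--Mumford stacks.
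We deduce both theorems, with Li's scheme structure, from the theory of ordinary stable
morphisms. We first show that a family of morphisms is pre-deformable exactly when one
differential form has no poles. We then exhibit Li's stack, locally over the stack of ordinary
stable morphisms, as a closed substack of another stack of ordinary stable morphisms.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

This paper gives a short proof of the two existence theorems on which J.~Li \cite{Li1}
based the algebraic theory of relative Gromov--Witten invariants.

Let $W\to C$ be a flat projective morphism from a smooth variety to a smooth curve. Assume
that its only singular fiber is $W_0=Y_1\cup Y_2$, with $Y_1$ and $Y_2$ smooth and meeting
transversally along an irreducible divisor $D$. Fix a topological type $\Gamma=(b,g,k)$,
consisting of a degree, a genus and a number of marked points. The stack $\MM(W,\Gamma)$ of
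ordinary stable morphisms to the fibers of $W/C$ is proper, but some of its members send
whole components into $D$. Li avoids these by allowing a chain of ruled varieties to be
inserted between $Y_1$ and $Y_2$. The resulting targets form a stack $\WW$, and morphisms
to them must satisfy a matching condition, called pre-deformability, along the singular locus.
A smooth connected divisor $D$ in a smooth projective variety $Z$ gives in the same way a
stack $\Zrel$ of expanded pairs. We prove the following theorems of Li.

\begin{theo}\label{A}
The stable morphisms to $\WW$ of type $\Gamma$ form a Deligne--Mumford stack
$\MM(\WW,\Gamma)$, separated and proper over $C$.
\end{theo}

\begin{theo}\label{B}
The relative stable morphisms to $\Zrel$ of type $\Gamma$ form a separated and proper
Deligne--Mumford stack $\MM(\Zrel,\Gamma)$.
\end{theo}

In \cite{Li1} the equations of the pre-deformable locus are found by eliminating infinitely
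many variables at each node, and are then glued and descended. Separate arguments
give closedness, boundedness, an atlas and the two valuative criteria.
Variants of these stacks were later built with logarithmic structures \cite{Kim,GS,Che,Ran}
and with orbifold structures \cite{AF1}.

The shortest later proof that we know for Li's own stack is due to Abramovich and Fantechi
\cite{AF2}, and it is the work closest to ours. Like Kim, Kresch and Oh \cite{KKO}, they put
an auxiliary point on each component of the curve and let these points select the limiting
target. This verifies the valuative criterion for the reduced stack.
They refer to \cite{Li1} for the closedness of the pre-deformable locus and for its
scheme structure. They also use the algebraic stack of expansions, constructed and compared
with $\WW$ in \cite{ACFW}, and the projectivity of spaces of weighted stable maps.
We keep their auxiliary points and their argument excluding rational tails. We need none
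of the inputs just listed.

Two observations make this possible. The first concerns pre-deformability. Near its singular
locus an expanded degeneration has an equation $xy=t$, and its smooth locus carries the form
$\theta=dx/x=-dy/y$. It is well known that $\theta$ pulls back to a section of the dualizing
sheaf under a pre-deformable morphism; this underlies the obstruction theories of
\cite{Li2,GV,Kim}. In characteristic zero the converse holds over any base, reduced or
not: one integrates and exponentiates. The pre-deformable locus is therefore the
zero scheme of the polar part of the pull-back of $\theta$, which is a section of a vector
bundle. We have not found this description in the literature.

The second is that the auxiliary points can be used to construct the stack, and not only to
find limits in it. Their choices form a smooth cover $\UU\to\MM(W,\Gamma)$.
Once they are chosen, the target is a member of one explicit projective family, and
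$$\MM(\WW,\Gamma)\times_{\MM(W,\Gamma)}\UU$$
is a closed substack of a stack of ordinary stable morphisms that is proper over $\UU$.
Algebraicity, boundedness, separatedness and properness all follow from this one statement.

Section 1 describes expanded degenerations, with and without points, by equations.
Section 2 treats pre-deformable morphisms. Theorem \ref{A} is proved in Section 3 and
Theorem \ref{B} in Section 4. Section 5 comments on the definitions and hypotheses.

\subsection{Conventions}

The ground field $\kk$ is algebraically closed of characteristic $0$. Schemes are of finite
type over $\kk$, and points are closed points. Theorem \ref{A} is local on $C$, and over
$C-0$ it concerns ordinary stable morphisms. So we assume, as in \cite{Li1}, that there is an
\'etale function $t\colon C\to\bA^1$ vanishing only at $0$.

Degrees are measured by a relatively ample line bundle $H$ on $W$. For a family $X/S$ of pointed
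pre-stable curves with a morphism $h$ to the fibers of $W/C$, put
$$\Lambda=\omega_{X/S}(\text{marked points})\otimes h^*H^{3}.$$
We quote two standard facts about ordinary stable morphisms; see \cite[\S3]{BM} and
\cite[Theorem 1.4.1 and \S9.1]{AV}.

\begin{description}
\item[(K1)] Let $Y\to B$ be projective, with a relatively ample line bundle. Stable morphisms
to its fibers with given degree, genus and number of marked points form a Deligne--Mumford
stack, separated and proper over $B$.

\item[(K2)] The morphism $h$ is stable if and only if $\Lambda$ is relatively ample.
If $\Lambda$ has positive total degree, $h$ has a canonical stabilization
$X\to\bar X\to W$, compatible with base change. The map $X\to\bar X$ is an isomorphism
away from the contracted components. On a fiber where $\Lambda$ is nef, these are the
components of $\Lambda$-degree $0$, and $\Lambda$ is the pull-back of the
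corresponding bundle on $\bar X$.
\end{description}

\section{Expanded degenerations}

\subsection{Equations of the standard model}

Let $L=\cO_W(Y_2)$, let $u$ be its canonical section, and let $v=t/u\in H^0(L^{-1})$.
For a line bundle $M$ we write $\overline M$ for the $\bP^1$-bundle $M\cup\infty$. In a local frame,
a section of $\overline M$ is a ratio $z=[a:b]$. Equations between such ratios are read after
clearing denominators. Thus $z=cz'$ means $ab'=ca'b$, and $zz'z''=1$ means $aa'a''=bb'b''$.
For regular functions $c$ and $c'$,
\begin{equation}\label{trans}
z=cz',\quad z'=c'z''\quad\Longrightarrow\quad z=cc'z'',
\end{equation}
because $ab''-cc'a''b$ is killed by both $a'$ and $b'$.

Let $S$ be a $C$-scheme and let $\bt=(t_1,\dots,t_{n+1})$ be functions on $S$ with product $t$.
We define $W(\bt)\to W\times_CS$ by adjoining $z_1,\dots,z_n\in\overline L$ subject to
\begin{equation}\label{model}
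z_{i-1}=t_iz_i\quad(1\le i\le n+1),\qquad\text{where } z_0=u,\quad z_{n+1}=1/v.
\end{equation}
It is covered by the open sets $V_i=\{z_{i-1}\ne\infty,\ z_i\ne0\}$. On $V_i$ the functions
$x=z_{i-1}$ and $y=1/z_i$ determine the other $z_j$, and \eqref{model} becomes
$$xy=t_i,\qquad u=t_1\cdots t_{i-1}\,x,\qquad v=t_{i+1}\cdots t_{n+1}\,y.$$
The map $W(\bt)\to W\times_CS$ is an isomorphism away from $D$. Near $D$ the map $(u,v)$ is
smooth, so there $V_i$ is smooth over $\{xy=t_i\}\subset\bA^2_S$. Hence $W(\bt)$ is flat over $S$.
It fails to be smooth over $S$ exactly along the loci $\bD_i=\{x=y=0\}\subset V_i$, and
its smooth locus is the union of the sets $\{z_i\neq0,\infty\}$, $0\le i\le n+1$.

For $S=C\times_{\bA^1}\bA^{n+1}$ we get Li's standard model $W[n]$. Indeed,
replacing $t_n$ by $t_nt_{n+1}$ in $W[n-1]$ creates the singularity $xy=t_nt_{n+1}$ in the
last chart, and adjoining $z_n=x/t_n=t_{n+1}/y$ is the small resolution that Li chooses.
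These equations are due to Wu; see \cite[\S1.1]{GHH}.

\begin{defi}\label{exp}
An expanded degeneration over $S$ is an algebraic space $\cW$ over $W\times_CS$ that is,
\'etale locally on $S$, isomorphic to some $W(\bt)$. Such a local isomorphism is called a
presentation. The arrows of $\WW(S)$ are all isomorphisms over $W\times_CS$.
We write $\cW^\circ$ for the smooth locus of $\cW/S$.
\end{defi}

If $n\geq1$ and $t_i$ is a unit, we can eliminate a coordinate and merge $t_i$ with a neighbor.
So near any $s\in S$ there is a \emph{minimal} presentation, in which either $n=0$ or
all $t_i(s)=0$. When $t(s)=0$ the fiber $\cW_s$ is then a chain
$$Y_1=\Delta_0,\ \Delta_1,\ \dots,\ \Delta_n,\ \Delta_{n+1}=Y_2,$$
glued along the divisors $D_i=\Delta_{i-1}\cap\Delta_i$. The coordinate $z_i$ equals $\infty$
on $\Delta_j$ for $j<i$ and equals $0$ on $\Delta_j$ for $j>i$. For $1\le i\le n$ it identifies
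$\Delta_i$ with $\overline L|_D$, taking $D_i$ to $\infty$ and $D_{i+1}$ to $0$. We call
$\Delta_1,\dots,\Delta_n$ the \emph{bubbles}, and their fibers over $D$ the \emph{rulings}.

\subsection{Pointed expanded degenerations}

Let $p\colon S\to\cW^\circ$ be a section, and let $L_p,u_p,v_p$ be the pull-backs of $L,u,v$
by $p$. Locally on $S$ choose a presentation and an index $i$ with $z_i(p)\neq0,\infty$. Put
$$z_p=z_i/z_i(p)\colon\ \cW\longrightarrow\overline{L\otimes L_p^{-1}}.$$
By \eqref{trans} and \eqref{model},
\begin{equation}\label{zp}
z_p(p)=1,\qquad u=u_pz_p,\qquad v_p=vz_p.
\end{equation}

\begin{lemm}\label{rigid}
The morphism $z_p$ depends only on $\cW$ and $p$.
\end{lemm}

\begin{proof}
Let $z$ and $z'$ come from two choices. By Krull's intersection theorem we may assume that $S$
is the spectrum of an Artin local ring $(A,\mathfrak m)$. If $u_p$ or $v_p$ is a unit,
\eqref{zp} gives $z=z'$. Otherwise $p$ meets a bubble $\Delta_i$ of the closed fiber.
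On that fiber $z$ and $z'$ agree outside $\Delta_i$, and on $\Delta_i$ they differ by a
unit on $D$. The unit is constant because $D$ is connected and projective, and it is $1$ at $p$.

By induction on the length of $A$, we may assume $z\equiv z'$ modulo an element $\epsilon$ with
$\epsilon\mathfrak m=0$. Their difference is then a section $\delta$ of $z^*T$ on the closed
fiber, where $T$ is the relative tangent bundle of the $\bP^1$-bundle. Where $u$ or $v$ is
invertible, \eqref{zp} determines $z$. So $\delta$ vanishes on $\Delta_0$ and $\Delta_{n+1}$.
On a bubble other than $\Delta_i$ the bundle $z^*T$ comes from $D$, so $\delta$ is constant
along the rulings. Moving inward from both ends, we find that $\delta$ vanishes on every
$\Delta_j$ with $j\neq i$. On $\Delta_i$ it is thus a vertical vector field vanishing at $0$
and $\infty$, so $\delta=c\,z\partial_z$ with $c\in H^0(\cO_D)=\kk$. Finally $\delta(p)=0$
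gives $c=0$.
\end{proof}

An \emph{$N$-pointed} expanded degeneration is an expanded degeneration with sections
$p_1,\dots,p_N$ of $\cW^\circ$, not necessarily disjoint, such that every bubble of every fiber
contains one of them. Their moduli spaces were introduced in \cite{KS,AF2}. We construct
them by equations, modeled on those of Batyrev and Blume \cite{BB} for the Losev--Manin spaces.

Let $P_N$ be the projective $C$-scheme parameterizing points $w_1,\dots,w_N$ in a fiber of $W/C$
together with ratios $z_{ab}\in\overline{L_b\otimes L_a^{-1}}$, $1\le a,b\le N$, such that
\begin{equation}\label{PN}
z_{aa}=1,\qquad z_{ab}z_{bc}z_{ca}=1,\qquad u_b=u_az_{ab},\qquad v_a=v_bz_{ab}.
\end{equation}
Here $L_a,u_a,v_a$ are the values of $L,u,v$ at $w_a$. Forgetting the last index gives a
projective morphism $P_{N+1}\to P_N$, and repeating the index $a$ gives a section $\sigma_a$ of it.
We map $P_{N+1}$ to $W$ by $w_{N+1}$, and abbreviate $z_{a,N+1}$ to $z_a$.

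\begin{prop}\label{config}
For $N\geq1$, the family $(P_{N+1}/P_N,\sigma_1,\dots,\sigma_N)$ is an $N$-pointed expanded
degeneration. Every other one is a pull-back of it, by a unique morphism and a unique isomorphism.
\end{prop}

\begin{proof}
By \eqref{PN} we have $z_{ba}=1/z_{ab}$, and at each point of $P_N$ the relation $z_{ab}\ne\infty$
is a total preorder on the indices. So locally we can renumber to make $z_{ab}$ finite for $a<b$.
Trivialize the $L_a$ and put $\bt=(u_1,z_{12},\dots,z_{N-1,N},v_N)$. Then
$z_{ab}=t_{a+1}\cdots t_b$, $u_a=t_1\cdots t_a$ and $v_a=t_{a+1}\cdots t_{N+1}$.
The equations of $P_{N+1}$ over $P_N$ are
$$z_a=z_{ab}z_b\quad(a<b),\qquad u=u_az_a,\qquad v_a=vz_a.$$
They include \eqref{model}, and by \eqref{trans} they follow from it. So $P_{N+1}=W(\bt)$ locally.
Since $z_a(\sigma_a)=1$, the sections lie in the smooth locus and meet every bubble, and
$z_{\sigma_a}=z_a$.

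Now let $(\cW,p_1,\dots,p_N)$ be given over $S$. Let $w_a$ be the image of $p_a$ in $W$, and put
$z_{ab}=z_{p_a}(p_b)$. In a minimal presentation near a point of $S$, each $z_{p_a}$ is a
unit multiple of a coordinate $z_{i(a)}$, and each of $1,\dots,n$ occurs as some $i(a)$. Renumber so that
$i(1)\le\dots\le i(N)$. By \eqref{trans}, for $a\le b$ we have $z_{p_a}=c_{ab}z_{p_b}$, with
functions $c_{ab}$ on $S$ satisfying $c_{ab}c_{bc}=c_{ac}$. Evaluating at $p_b$ and $p_a$ gives
$z_{ab}=c_{ab}=1/z_{ba}$. With \eqref{zp}, this shows that we have defined a morphism
$S\to P_N$, and that the $z_{p_a}$ define a pointed morphism $\cW\to P_{N+1}\times_{P_N}S$.
The latter only rescales and repeats coordinates in \eqref{model}, so it is an isomorphism.

By Lemma \ref{rigid} this construction commutes with isomorphisms and with base change. Applied
to $P_{N+1}/P_N$ it gives the identity. This proves uniqueness.
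\end{proof}

\section{Pre-deformable morphisms}

In this section $X/S$ is a family of pre-stable curves, $\cW/S$ is an expanded degeneration and
$f\colon X\to\cW$ is an $S$-morphism. We use the same letter for a function on $\cW$ and its
pull-back to $X$.

\subsection{A differential criterion}

We recall the condition of \cite[\S2]{Li1}, in its usual formulation by complete local rings.

\begin{defi}\label{pd}
The morphism $f$ is non-degenerate if $X^\circ=f^{-1}(\cW^\circ)$ is dense in every fiber.
It is pre-deformable if moreover every point $q$ with $f(q)\in\bD_i$ is a node of its fiber
and satisfies the following. Write $\hat\cO_{X,q}=A[[\xi,\eta]]/(\xi\eta-\tau)$, where $A$ is
the complete local ring of $S$. Then, after exchanging $\xi$ and $\eta$ if necessary,
\begin{equation}\label{pure}
x=\beta\xi^m,\qquad y=\epsilon\beta^{-1}\eta^m
\end{equation}
for some $m\geq1$ and some units $\beta\in\hat\cO_{X,q}$ and $\epsilon\in A$.
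\end{defi}

Choose a local frame of $L$. By \eqref{model}, the relative forms $dz_i/z_i$ on the sets
$\{z_i\neq0,\infty\}$ glue to a form $\theta$ on $\cW^\circ$. A change of frame adds to $\theta$
a form that is regular on $\cW$. In other words, $d-\theta$ is a connection on $L|_{\cW^\circ}$.
Near a section $p$ we have $\theta=dz_p/z_p$, so $\theta$ is independent of the presentation by
Lemma \ref{rigid}. We regard $f^*\theta$ as a section of $\omega_{X/S}$ over $X^\circ$.

\begin{prop}\label{crit}
A non-degenerate $f$ is pre-deformable if and only if $f^*\theta$ extends to a regular
section of $\omega_{X/S}$ at every point of $X$. In particular, Definition \ref{pd} is independent of
the presentation and of the coordinates.
\end{prop}

\begin{proof}
Let $f(q)\in\bD_i$. On $V_i\cap\cW^\circ$ one of $x,y$ is invertible at each point, so $f^*\theta$
is characterized by the linear equations
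\begin{equation}\label{ode}
dx=x\,\theta,\qquad dy=-y\,\theta.
\end{equation}
The open set $X^\circ$ is schematically dense, since $X/S$ is flat with reduced fibers.
Hence $f^*\theta$ is regular at $q$ if and only if \eqref{ode} has a solution in the stalk of
$\omega_{X/S}$. By faithful flatness we may test this over $R=\hat\cO_{X,q}$.

Suppose that $q$ is a smooth point of its fiber. On that fiber one of $x,y$ vanishes at $q$ to
a finite order $m\geq1$. Its differential vanishes to order $m-1$, so there is no solution.

Suppose that $q$ is a node. Put $e_j=\xi^j$ and $e_{-j}=\eta^j$ for $j\geq0$. Every element
of $R$ is uniquely a series $\sum_{j\in\mathbb Z}a_je_j$ with $a_j\in A$. The sheaf
$\omega_{X/S}$ is generated by $d\xi/\xi$, and $d\varphi=(\partial\varphi)\,d\xi/\xi$,
where $\partial$ is the derivation with $\partial e_j=je_j$. So \eqref{ode} asks for a $\gamma\in R$ with
$$\partial x=\gamma x,\qquad \partial y=-\gamma y.$$
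If \eqref{pure} holds, take $\gamma=m+\partial\beta/\beta$. Conversely, given
$\gamma=\sum\gamma_je_j$, put
$$\beta=\exp\Bigl(\,\sum_{j\ne0}\gamma_je_j/j\Bigr),\qquad
\beta^{-1}x=\sum a_je_j,\qquad \beta y=\sum b_je_j.$$
The equations become $(j-\gamma_0)a_j=0$ and $(j+\gamma_0)b_j=0$ for all $j$. By non-degeneracy some
$a_j$ or $b_j$ is a unit, and then $j\neq0$ because $x$ and $y$ vanish at $q$. So $\gamma_0$ is a non-zero
integer $m$, and we may assume $m>0$. Non-zero integers are units in $A$, hence
$$x=a_m\beta\xi^m,\qquad y=b_{-m}\beta^{-1}\eta^m.$$
Non-degeneracy on the two branches shows that $a_m$ and $b_{-m}$ are units. Absorbing $a_m$ into
$\beta$ gives \eqref{pure}.
\end{proof}

\subsection{The pre-deformable locus}

Non-degeneracy is an open condition on $S$, because $X-X^\circ$ is proper over $S$.

\begin{prop}\label{closed}
Let $f$ be non-degenerate. There is a closed subscheme $S^\pd\subset S$ such that the
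pull-back of $f$ by $T\to S$ is pre-deformable if and only if $T\to S$ factors through $S^\pd$.
\end{prop}

\begin{proof}
The question is \'etale local on $S$, so assume $X/S$ projective. The set $X-X^\circ$ is finite
over $S$. After shrinking $S$, it lies in a relative effective Cartier divisor $G$, cut out
by a hypersurface of large degree that contains no component of a fiber. Replacing $G$ by a
multiple, we may assume that $f^*\theta$ is a section of $\omega_{X/S}(G)$ in every frame of $L$.
Its class in $\omega_{X/S}(G)/\omega_{X/S}$ does not depend on the frame. Since $G$ is finite and
flat over $S$, this class is a section of a vector bundle on $S$, and its formation commutes with
base change. By Proposition \ref{crit}, its zero scheme is $S^\pd$.
\end{proof}

Limits of pre-deformable morphisms can be degenerate, but they retain the following
property of a morphism over a point:
\begin{itemize}
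\item[$(*)$] \emph{on every component of $X$ that meets $X^\circ$, all smooth points of $X$
lie in $X^\circ$.}
\end{itemize}
The argument is Li's, in the form used in \cite[Lemma 2.2.3]{AF2}.

\begin{lemm}\label{limit}
Let $S$ be a connected smooth curve and $o\in S$. If $f$ is pre-deformable over $S-o$, then
$f_o$ satisfies $(*)$.
\end{lemm}

\begin{proof}
Suppose that a smooth point $q$ of $X_o$ maps to $\bD_i$, and that $x$, say, does not vanish
identically on the component through $q$. The surface $X$ is smooth at $q$, and $x$ vanishes along a
curve $Q\ni q$ that dominates $S$. Then $t_i=xy$ vanishes on $S$, so $y=0$ near $q$. Thus a general
point of $Q$ is a smooth point of its fiber and maps to $\bD_i$. This contradicts
pre-deformability over $S-o$.
\end{proof}

The next lemma will give boundedness.

\begin{lemm}\label{degree}
Let $S$ be a point, let $f$ be pre-deformable and let $p\in\cW^\circ$.
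Then $z_p^*\cO(\infty)$ has degree $0$ on $X$.
\end{lemm}

\begin{proof}
If $t\ne0$, then $z_p$ never takes the value $\infty$. Otherwise take a minimal presentation and
put $M_i=z_i^*\cO(\infty)$. The bundle $M_0$ is trivial. On $\overline L$ we have
$\cO(\infty)\cong\cO(0)\otimes L^{-1}$, where $0$ and $\infty$ denote the two sections. Hence
$M_i\otimes M_{i-1}^{-1}$ restricts to $\cO(D_i)$ on $\Delta_i$, to $\cO(-D_i)$ on $\Delta_{i-1}$,
and to the trivial bundle on the other components. By \eqref{pure}, each node over $D_i$
contributes $m-m=0$ to its degree on $X$. So all $M_i$ have degree $0$.
\end{proof}

\section{The stack of stable morphisms}

\subsection{Stability and trivial components}

We use the definition of \cite[Definition 3.1]{Li1}.

\begin{defi}
An object of $\MM(\WW,\Gamma)$ over $S$ consists of an expanded degeneration $\cW/S$ and a
pre-deformable family $f\colon X\to\cW$ of ordinary stable morphisms of $H$-degree $b$ and genus $g$,
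with $k$ marked points. We require that each fiber have only finitely many automorphisms.
Here an isomorphism is a pair of isomorphisms, of pointed curves and of expanded degenerations,
that commutes with the morphisms.
\end{defi}

This groupoid is a stack in the \'etale topology, since algebraic spaces and morphisms glue
and all the conditions are local.

Following Li, call a component of a fiber of $X$ \emph{trivial} if it is a smooth rational
curve covering a ruling, with exactly one point over $0$ and one over $\infty$, and if these two points are
nodes and are its only special points. We form $\Lambda$ using the composite $X\to\cW\to W$.
The next lemma is a variant of \cite[Lemma 3.2]{Li1} and \cite[Lemma 2.2.3]{AF2}.

\begin{lemm}\label{triv}
Let $f\colon X\to\cW$ be an ordinary stable morphism over a point, satisfying $(*)$.
\begin{enumerate}
\item $\Lambda$ is nef, and the components of $\Lambda$-degree $0$ are the trivial ones.
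\item If $f$ is pre-deformable, then $\deg\Lambda>0$.
\item If $f$ belongs to $\MM(\WW,\Gamma)$, every bubble contains the image of a non-trivial component.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) Let $E$ be a component whose normalization has genus $g_E$ and $n_E$ special points. Then
$\deg\Lambda|_E=2g_E-2+n_E+3\deg H|_E$. Suppose this is at most $0$. Then $E$ maps to a point
of $W$, and by ordinary stability $f|_E$ is not constant. So $E$ covers a ruling. By $(*)$
all its points over $0$ and $\infty$ are nodes. This forces $g_E=0$ and $n_E=2$, so $E$ is trivial.
Conversely, trivial components have degree $0$.

(2) Take a component mapping to $\Delta_i$ with $i$ minimal. If it were trivial, it would contain a
node over $D_i$, and the other branch of that node would map to $\Delta_{i-1}$.

(3) In a minimal presentation, multiplying $z_i$ by $\lambda\in\kk^*$ is an automorphism of $\cW$ that moves only the
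bubble $\Delta_i$. On a trivial component in $\Delta_i$ we have $z_i=\zeta^m$ for a coordinate
$\zeta$, so the automorphism lifts as $\zeta\mapsto\lambda^{1/m}\zeta$. If all components in
$\Delta_i$ were trivial, $f$ would have infinitely many automorphisms.
\end{proof}

\subsection{Proof of Theorem \ref{A}}

Put $N=2g-2+k+3b$, the degree of $\Lambda$. By Lemma \ref{triv}(2) the stack is empty unless $N>0$,
so assume $N>0$. By (K2), stabilization defines a morphism $\MM(\WW,\Gamma)\to\MM(W,\Gamma)$.

Let $\Gamma^+=(b,g,k+N)$, and call the additional marked points $p_1,\dots,p_N$. Let
$\UU\subset\MM(W,\Gamma^+)$ be the open substack of morphisms that remain stable without the
$p_a$ and that have some $p_a$ on every component. The forgetful morphism
$$\UU\longrightarrow\MM(W,\Gamma)$$
is representable and smooth, since $\UU$ is open in the $N$-th fiber power of the smooth locus of
the universal curve. It is surjective, since a curve on which $\Lambda$ is ample has at most $N$ components.

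Let $\KK$ be the stack of ordinary stable morphisms $f$ to the fibers of $P_{N+1}\to P_N$, of genus
$g$ and $H$-degree $b$, with $k+N$ marked points, such that
$$f(p_a)=\sigma_a\quad\text{and}\quad\deg f^*z_a^*\cO(\infty)=0\qquad(1\le a\le N).$$
The bundle $H^\ell\otimes\bigotimes_az_a^*\cO(\infty)$ is relatively ample for large $\ell$.
So $\KK$ is a Deligne--Mumford stack, proper over $C$, by (K1). Therefore the stabilization
morphism $\KK\to\MM(W,\Gamma^+)$ is proper, and the preimage $\KK_\UU$ of $\UU$ is
proper over $\UU$. By Proposition \ref{closed}, the pre-deformable morphisms form a
substack $\KK_\UU^\pd$, closed in the open substack of non-degenerate morphisms.

\begin{lemm}\label{Kclosed}
The substack $\KK_\UU^\pd$ is closed in $\KK_\UU$.
\end{lemm}

\begin{proof}
It suffices to show that every point $f$ of its closure is non-degenerate. Such an $f$ is a limit of
pre-deformable morphisms along a smooth curve, so it satisfies $(*)$ by Lemma \ref{limit}.
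By Lemma \ref{triv}(1), stabilization contracts only trivial components. These meet $X^\circ$ and
contain no $p_a$. By the definition of $\UU$, every other component contains some
$p_a$, and $f(p_a)=\sigma_a$ lies in the smooth locus.
\end{proof}

\begin{prop}\label{main}
There is an isomorphism over $\UU$
$$\MM(\WW,\Gamma)\times_{\MM(W,\Gamma)}\UU\ \cong\ \KK_\UU^\pd.$$
\end{prop}

\begin{proof}
An object on the left is a family $f\colon X\to\cW$ together with sections $p_a$ of its stabilization
$\bar X$ that define an object of $\UU$. By Lemma \ref{triv}(1), the map $X\to\bar X$ contracts chains of
trivial components to nodes. So the $p_a$ lift uniquely to $X$, as additional marked points, and
$(\bar X,p_a)$ is the stabilization of $(X,p_a)$. The sections $f(p_a)$ lie in $\cW^\circ$
by pre-deformability, and they meet every bubble by Lemma \ref{triv}(3).
Proposition \ref{config} now identifies $(\cW,f(p_a))$ uniquely with a pull-back of
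$(P_{N+1},\sigma_a)$. By Lemma \ref{degree} we obtain an object of $\KK_\UU^\pd$.

Conversely, take an object of $\KK_\UU^\pd$ with stabilization $(\bar X,p_a)$, and forget the $p_a$.
The contracted components are trivial and contain no $p_a$. So on each fiber the bundle
$\Lambda$, formed without the $p_a$, is the pull-back of an ample bundle on $\bar X$.
Since $f$ is not constant on trivial components, it is still an ordinary stable morphism, and
its stabilization over $W$ is still $\bar X$.

It remains to see that a fiber of $f$ has finitely many automorphisms in the sense of $\MM(\WW,\Gamma)$.
Those inducing the identity of $\bar X$ form a subgroup of finite index. They fix the $p_a$, so they
act trivially on $\cW$ by Proposition \ref{config}. They are thus automorphisms of an
ordinary stable morphism, and are finite in number.

The two constructions are functorial and inverse to each other.
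\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Since $\UU\to\MM(W,\Gamma)$ is smooth and surjective, there is an \'etale cover of $\MM(W,\Gamma)$
by a scheme $B$ that lifts to $\UU$. By Proposition \ref{main} and Lemma \ref{Kclosed},
$$\MM(\WW,\Gamma)\times_{\MM(W,\Gamma)}B\ \cong\ \KK_\UU^\pd\times_\UU B$$
is a Deligne--Mumford stack, separated and proper over $B$. These properties of a morphism of stacks
are \'etale local on the target. So $\MM(\WW,\Gamma)$ is a Deligne--Mumford stack, separated and
proper over $\MM(W,\Gamma)$, and hence over $C$ by (K1).
\end{proof}

\section{The stack of relative stable morphisms}

\subsection{Expanded pairs}

Let $D$ be a smooth connected divisor in a smooth projective variety $Z$. Put $L=\cO_Z(D)$, with
canonical section $u$. For functions $t_1,\dots,t_n$ on $S$, define $\cZ\to Z\times S$
and a divisor $\cD\subset\cZ$ by dropping the last equation of \eqref{model}:
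$$z_{i-1}=t_iz_i\quad(1\le i\le n),\qquad z_0=u,\qquad\cD=\{z_n=0\}.$$
For $n=1$ and $S=\bA^1$ this is the blow-up of $Z\times\bA^1$ along $D\times0$, with the proper
transform of $D\times\bA^1$. Expanding that degeneration inserts new coordinates between $u$ and
$z_1$. So for $S=\bA^n$ we obtain Li's pair $(Z[n],D[n])$, with the indices reversed.
The stack $\Zrel$ consists of pairs $(\cZ,\cD)$ locally of this form, and its arrows are the isomorphisms
of pairs over $Z\times S$.

The charts $V_1,\dots,V_n$ are as before, without the equation for $v$. The last chart
$\{z_n\neq\infty\}$ is smooth over $S$ and contains $\cD$. In a minimal presentation a fiber is
a chain $Z=\Delta_0,\Delta_1,\dots,\Delta_n$, and $\cD$ takes the place of $D_{n+1}$.
We let $\cZ^\circ$ be the smooth locus minus $\cD$. It is again the union of the sets
$\{z_i\neq0,\infty\}$.

A type $\Gamma$ is now a finite set of vertices $\nu$, each with a genus, a class of curves on $Z$
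modulo algebraic equivalence, some legs and some roots. The roots have positive weights $\mu_j$.
An object of $\MM(\Zrel,\Gamma)$ is a morphism $f\colon X=\coprod X_\nu\to\cZ$ whose restriction to each
$X_\nu$ is an ordinary stable morphism of the given genus and class, marked by the
legs and the roots $\rho_j$. We require that $f$ be pre-deformable along the $\bD_i$, that
its fibers have finitely many automorphisms, and that
\begin{equation}\label{contact}
f^{-1}(\cD)=\sum\mu_j\rho_j
\end{equation}
as Cartier divisors \cite[\S4.2]{Li1}. If there are no vertices the stack is a point, and we
exclude this case.

\subsection{Proof of Theorem \ref{B}}

We run the argument of Sections 1--3 with $Z,\cZ,\cZ^\circ$ and $\operatorname{Spec}\kk$ in
place of $W,\cW,\cW^\circ$ and $C$. The following five changes are all that is needed.

\smallskip
(1) In \eqref{zp}, the last relation is replaced by $z_p|_{\cD}=0$. In the proof of Lemma \ref{rigid},
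$p$ meets a bubble unless $u_p$ is a unit. The section $\delta$ vanishes on $\cD$, and this
starts the induction from the right end of the chain.

\smallskip
(2) In the definition of $P_N$ and in Proposition \ref{config}, omit $t_{N+1}$ and the equations
containing $v$. The divisor of $P_{N+1}$ is $\{z_1=\dots=z_N=0\}$. After renumbering it is
$\{z_N=0\}$. The isomorphism constructed there respects the divisors, because $i(N)=n$.

\smallskip
(3) If $X^\circ=f^{-1}(\cZ^\circ)$ is dense in every fiber, then $f^{-1}(\cD)$ is a relative
effective Cartier divisor. Hence \eqref{contact} defines a closed subscheme of $S$, since Hilbert schemes
are separated. Over this subscheme $f^*\theta=dz_n/z_n$ has simple poles along the roots, and
the roots avoid the $f^{-1}(\bD_i)$. So Propositions \ref{crit} and \ref{closed} apply with
$\omega_{X/S}(\sum\rho_j)$ in place of $\omega_{X/S}$. From now on we include \eqref{contact} in
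the meaning of pre-deformable.

\smallskip
(4) In $(*)$ we exempt the roots. Lemma \ref{limit} then has one more case, in which the smooth point
$q$ maps to $\cD$ and its component does not. Then $z_n$ vanishes along a curve through $q$ that
dominates $S$. By \eqref{contact} this curve is one of the sections $\rho_j$, so $q$ is a root.
Correspondingly, each of the two special points of a trivial component may be a node or a root.
The proof of Lemma \ref{triv} is unchanged, with ``nodes or roots'' in part (1). Trivial components
still contain no $p_a$, and they contract to nodes or roots of $\bar X$, which are disjoint from the
$p_a$. This is what Lemma \ref{Kclosed} and Proposition \ref{main} use.

\smallskip
(5) Let $\MM(Z,\Gamma)$ be the product over $\nu$ of the stacks of ordinary stable morphisms
to $Z$, with the roots treated as marked points. Lemmas \ref{degree} and \ref{triv}(1),(2) apply to each
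$X_\nu$, and Lemma \ref{triv}(3) applies to $X$. We add $N_\nu=\deg\Lambda|_{X_\nu}$ auxiliary points to
$X_\nu$ and put $N=\sum N_\nu$. The stack $\KK$ is the fiber product over $P_N$ of the corresponding
stacks for the vertices. Prescribing the classes in $Z$ is an open and closed condition that fixes the
$H$-degrees, so $\MM(Z,\Gamma)$ and $\KK$ are proper by (K1).

\smallskip
Thus $\MM(\Zrel,\Gamma)\times_{\MM(Z,\Gamma)}\UU$ is a closed substack of $\KK_\UU$. As in the
proof of Theorem \ref{A}, $\MM(\Zrel,\Gamma)$ is a Deligne--Mumford stack, separated and proper
over $\MM(Z,\Gamma)$ and hence over $\kk$. \qed

\section{Some comments}

The definitions in \cite{Li1} speak of open coverings of the base. In Definition \ref{exp} we
took these to be \'etale, so that descent is automatic; see \cite{ACFW} for a discussion.
For targets of stable morphisms the Zariski reading gives the same objects, so the theorems hold
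under either reading. The reason is that the components of the target carry weights, as
in \cite[\S3.1]{Li1}.

\begin{prop}
The target of a family in $\MM(\WW,\Gamma)$ or $\MM(\Zrel,\Gamma)$ has a presentation
Zariski locally on the base $S$.
\end{prop}

\begin{proof}
Consider the condition on $\UU$ that each component $E$ contain exactly $\deg\Lambda|_E$ of the
auxiliary points, where $\Lambda$ is formed without them. It is open and can be met over every point. Choose such points
over an \'etale cover $S'\to S$, and write $p_a$ also for their images in the target.
After refining the cover and renumbering, $z_{ab}$ is finite for $a<b$. That is, the $p_a$ are
listed from left to right along every chain.

The number of $p_a$ in $\Delta_i$ is the degree of $\Lambda$ on the part of the curve mapping to
$\Delta_i$, so it does not depend on the choices. Hence over $S'\times_SS'$ the two pull-backs
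$p_a$ and $p_a'$ lie in the same component of every chain. Therefore $z_{p_a}(p_a')$ is an isomorphism
$L_{p_a}\to L_{p_a'}$, and $z_{p_a}=z_{p_a}(p_a')\,z_{p_a'}$. This identity gives the cocycle
condition, so the bundles $L_{p_a}$ and the coordinates $z_{p_a}$ descend to $S$. So do the $t_a$ in the proof of
Proposition \ref{config}, since they are determined by \eqref{model}. We obtain a presentation over
every open subset of $S$ on which the descended bundles are trivial.
\end{proof}

The connectedness of $D$ was used in Lemma \ref{rigid}, and the proof of Proposition \ref{crit}
depends essentially on characteristic $0$. Both are hypotheses of \cite{Li1}. The properness argument
of \cite{AF2} also covers targets that are Deligne--Mumford stacks, which we have not considered.

\begin{thebibliography}{ACFW}

\bibitem[ACFW]{ACFW} D. Abramovich, C. Cadman, B. Fantechi and J. Wise,
\emph{Expanded degenerations and pairs}, Comm. Algebra 41 (2013); arXiv:1110.2976.

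\bibitem[AF1]{AF1} D. Abramovich and B. Fantechi, \emph{Orbifold techniques in degeneration formulas},
Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 16 (2016), 519--579.

\bibitem[AF2]{AF2} D. Abramovich and B. Fantechi, \emph{Configurations of points on degenerate varieties
and properness of moduli spaces}, Rend. Semin. Mat. Univ. Padova 137 (2017); cited by the numbering of
arXiv:1406.2166.

\bibitem[AV]{AV} D. Abramovich and A. Vistoli, \emph{Compactifying the space of stable maps},
J. Amer. Math. Soc. 15 (2002), 27--75.

\bibitem[BB]{BB} V. Batyrev and M. Blume, \emph{The functor of toric varieties associated with Weyl
chambers and Losev--Manin moduli spaces}, Tohoku Math. J. 63 (2011), 581--604.

\bibitem[BM]{BM} K. Behrend and Yu. Manin, \emph{Stacks of stable maps and Gromov--Witten invariants},
Duke Math. J. 85 (1996), 1--60.

\bibitem[Che]{Che} Q. Chen, \emph{Stable logarithmic maps to Deligne--Faltings pairs I},
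Ann. of Math. 180 (2014), 455--521.

\bibitem[GV]{GV} T. Graber and R. Vakil, \emph{Relative virtual localization and vanishing of tautological
classes on moduli spaces of curves}, Duke Math. J. 130 (2005), 1--37.

\bibitem[GS]{GS} M. Gross and B. Siebert, \emph{Logarithmic Gromov--Witten invariants},
J. Amer. Math. Soc. 26 (2013), 451--510.

\bibitem[GHH]{GHH} M. Gulbrandsen, L. Halle and K. Hulek, \emph{A GIT construction of degenerations of
Hilbert schemes of points}, Doc. Math. 24 (2019); arXiv:1604.00215.

\bibitem[Kim]{Kim} B. Kim, \emph{Logarithmic stable maps}, Adv. Stud. Pure Math. 59 (2010); arXiv:0807.3611.

\bibitem[KKO]{KKO} B. Kim, A. Kresch and Y.-G. Oh, \emph{A compactification of the space of maps from
curves}, Trans. Amer. Math. Soc. 366 (2014); arXiv:1105.6143.

\bibitem[KS]{KS} B. Kim and F. Sato, \emph{A generalization of Fulton--MacPherson configuration spaces},
Selecta Math. 15 (2009), 435--443.

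\bibitem[Li1]{Li1} J. Li, \emph{Stable morphisms to singular schemes and relative stable morphisms},
J. Differential Geom. 57 (2001), 509--578; arXiv:math/0009097.

\bibitem[Li2]{Li2} J. Li, \emph{A degeneration formula of GW-invariants},
J. Differential Geom. 60 (2002), 199--293.

\bibitem[Ran]{Ran} D. Ranganathan, \emph{Logarithmic Gromov--Witten theory with expansions},
Algebr. Geom. 9 (2022); arXiv:1903.09006.

\end{thebibliography}

\end{document}
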